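\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{{\mathbf Z}}
\def\E{{\mathbf E}}
\def\eps{\varepsilon}

\title[A characterization of determinantal transition kernels]{A characterization of the pushing and blocking particle systems with determinantal transition kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We take the four particle systems of Dieker and Warren and let the law of each jump depend arbitrarily on the particle, the time and the site. Under mild nondegeneracy assumptions, we prove that the transition kernels are determinants of Sch\"utz type if and only if the jumps are Bernoulli or geometric, according to the update rule, with parameters that satisfy one local relation. We find the kernels for every solution of this relation. The solutions depend on arbitrary functions of two variables, and they include a family with four sequences of parameters for which the entries are contour integrals.
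\end{abstract}

\keywords{Interacting particle system, inhomogeneous environment, intertwining, Markov transition kernel, Sch\"utz formula, Siegmund duality, Doob transform.}
\subjclass[2020]{Primary: 60J10, 60K35; Secondary: 15A15, 82C23.}

\maketitle

\section{Introduction}
Sch\"utz \cite{schutz} wrote the transition probabilities of the totally asymmetric simple exclusion process (TASEP) as determinants, each entry of which involves one initial and one final position. Dieker and Warren \cite{DW} obtained formulae of this type for four systems in discrete time. In these systems the particles make Bernoulli or geometric jumps, with a parameter that depends on the particle, and they either push or block each other.

Their theorem has since been extended to further inhomogeneities. A parameter which is the product of a particle factor and a time factor was treated by Johansson and Rahman \cite{JR} for geometric jumps with pushing, by Bisi {\em et al.}\ \cite{BLSZ} for Bernoulli jumps with blocking, and by Iwao, Motegi and Scrimshaw \cite{IMS} for all four systems. A sequence of parameters attached to the sites appears in \cite{IMS} and in the work of Assiotis \cite{assiotis}. In all these transition formulae the environment is built from at most three sequences. Such formulae are the starting point for Fredholm determinant representations; see for instance \cite{MR}.

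In this paper we determine how far the theorem of \cite{DW} extends. We keep the four update rules, allow each jump to have its own law, and give a necessary and sufficient condition for the kernels to be determinantal. Sufficiency yields formulae for a much larger class of systems: on a finite time interval, the space-time environment of the last particle can be chosen freely. Necessity shows that there are no further examples. It assumes nothing about the entries of the determinant, and the Bernoulli and geometric laws are part of the conclusion.

The condition says that the free motion of each particle is a space-time Doob transform of the conjugate, in the sense of Siegmund duality \cite{siegmund}, of the free motion of the next particle. The idea of linking consecutive levels by duality and a Doob transform is taken from the work of Assiotis, O'Connell and Warren \cite{AOW} on diffusions, which builds on \cite{warren}. The way in which one environment determines the next resembles the updating of weights in domino shuffling, whose connection with Bernoulli dynamics is developed in \cite{nordenstam,assiotis}. The closest converse we know of is due to Karatzas, Pal and Shkolnikov \cite[Sec.~4]{KPS}, and concerns Brownian particles with constant coefficients and asymmetric collisions.

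Section~\ref{sec:main} defines the systems and states the results. In Section~\ref{sec:inter} we derive the kernels from an intertwining of one-particle motions. Section~\ref{sec:converse} proves the converse by a reduction to pairs of particles, and Section~\ref{sec:contour} treats an explicit family.

\section{Particles in a general environment; main results}
\label{sec:main}
We consider $N\ge2$ particles whose positions form a Markov chain $Y$ on
\[
W^N=\{y\in\Z^N: y_N\le\ldots\le y_1\}.
\]
Step $n$ leads from time $n-1$ to time $n$, and time runs through $\Z$ unless we say otherwise. For each particle $k$ and step $n$ we are given a stochastic kernel $P_{k,n}$ on $\Z$. Let the variables $J_{k,n}(x)$ be independent, with laws $P_{k,n}(x,\cdot)$. The first particle moves freely, $Y_1(n)=J_{1,n}(Y_1(n-1))$, and the others obey one of the following rules.

\medskip
{\bf CASE A: Pushing before the jump.} Jumps go to the left, and
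\[
Y_k(n)=J_{k,n}\bigl(\min(Y_k(n-1),Y_{k-1}(n))\bigr).
\]

{\bf CASE B: Blocking by the new position.} Jumps go to the right, and
\[
Y_k(n)=\min\bigl(J_{k,n}(Y_k(n-1)),Y_{k-1}(n)\bigr).
\]

{\bf CASE C: Blocking by the old position.} Jumps go to the right, and
\[
Y_k(n)=\min\bigl(J_{k,n}(Y_k(n-1)),Y_{k-1}(n-1)\bigr).
\]

{\bf CASE D: Pushing after the jump.} Jumps go to the left, and the recursion is that of case B.

\medskip
These are the recursions of \cite{DW}, with cases A and D reflected so that all four chains have the same state space. Case A is the recursion of last-passage percolation. In cases B and C the positions $Y_k-k$ form an exclusion process.

Let $\eps=1$ in cases B and C, and $\eps=-1$ in cases A and D, so that $P_{k,n}(x,z)=0$ unless $\eps(z-x)\ge0$. We write $P(x,\le z)$ for $\sum_{w\le z}P(x,w)$, and similarly $P(x,>z)$. We assume that every $P=P_{k,n}$ satisfies
\begin{equation}\label{eq:ell}
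P(x,x)>0\quad\text{and}\quad P(x,x+\eps)>0\qquad\text{for all }x,
\end{equation}
and, in cases A and D, that particles do not come in from infinity:
\begin{equation}\label{eq:tight}
\lim_{x\to\infty}P(x,\le z)=0\qquad\text{for all }z.
\end{equation}
The latter is automatic if the law of the jump size does not depend on the site.

Let $Q_{m,n}$ be the transition kernel of $Y$ from time $m$ to time $n$. We call it {\em determinantal} if there are functions $F_{ij}:\Z^2\to\mathbf C$, which may depend on $m$ and $n$ in any way, such that
\[
Q_{m,n}(y,y')=\det\bigl\{F_{ij}(y_j,y'_i)\bigr\}_{i,j=1}^N\qquad\text{for all }y,y'\in W^N.
\]
Prefactors which are products over the coordinates, like those in \cite{DW}, can be absorbed in the entries.

Given $p:\Z\to(0,1)$, put $q=1-p$. The {\em Bernoulli} kernel with parameter $p$ has $P(x,x)=q(x)$ and $P(x,x+\eps)=p(x)$. A stochastic kernel is {\em geometric} with parameter $p$ if
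\[
P(x,z)=p(x)p(x+\eps)\cdots p(z-\eps)\,q(z)\qquad\text{for }\eps(z-x)\ge0.
\]
We say that a kernel is {\em standard} if it is geometric in cases A and C, or Bernoulli in cases B and D. The {\em conjugate} of a stochastic kernel $P$ is
\[
\hat P(x,z)=P(x,\le z)-P(x+1,\le z).
\]
The table lists its nonzero entries when $P$ is standard.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|l|}
\hline
\textbf{Case} & \textbf{Standard jumps} & \textbf{Conjugate kernel}\\
\hline\hline
A & geometric & $\hat P(x,z)=q(x+1)\,p(x)\cdots p(z+1)$, \ $z\le x$\\ \hline
B & Bernoulli & $\hat P(x,x)=q(x)$, \ $\hat P(x,x+1)=p(x+1)$\\ \hline
C & geometric & $\hat P(x,z)=q(x)\,p(x+1)\cdots p(z)$, \ $z\ge x$\\ \hline
D & Bernoulli & $\hat P(x,x)=q(x+1)$, \ $\hat P(x,x-1)=p(x)$\\ \hline
\end{tabular}
\end{center}
\medskip

There are two ways of going from $x$ to $x+\eps$ in two steps. If the steps are weighted by kernels $K$ and $K'$, then the ratio of the two weights is
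\[
\rho_x(K,K')=\frac{K(x,x)\,K'(x,x+\eps)}{K(x,x+\eps)\,K'(x+\eps,x+\eps)}.
\]
We write $P_k^{m,n}=P_{k,m+1}\cdots P_{k,n}$ and $\nabla f(x)=f(x+1)-f(x)$. Given positive functions $h_{k,n}$ on $\Z$, we define operators on functions that vanish near $-\infty$ by
\[
D_{k,n}f=\frac{\nabla f}{h_{k,n}},\qquad S_{k,n}f(x)=\sum_{z<x}h_{k,n}(z)f(z),
\]
and
\[
\Lambda_n^{(ij)}=\begin{cases}D_{j+1,n}\cdots D_{i,n}&\text{if }j\le i,\\ S_{j,n}\cdots S_{i+1,n}&\text{if }i\le j,\end{cases}
\]
where $\Lambda_n^{(ii)}$ is the identity. Finally, $\delta_z$ is the indicator of the site $z$.

\begin{theorem}\label{thm:main}
In each of the cases A, B, C and D, the following are equivalent.
\begin{enumerate}
\item[(i)] $Q_{m,n}$ is determinantal for all $m<n$.
\item[(ii)] $Q_{m,n}$ is determinantal whenever $1\le n-m\le3$.
\item[(iii)] All $P_{k,n}$ are standard, and for $2\le k\le N$ and all $n,x$,
\begin{equation}\label{eq:local}
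\rho_x(P_{k-1,n},P_{k-1,n+1})=\rho_x(\hat P_{k,n},\hat P_{k,n+1}).
\end{equation}
\item[(iv)] All $P_{k,n}$ are standard, and there are positive functions $h_{k,n}$, $2\le k\le N$, such that
\begin{equation}\label{eq:doob}
P_{k-1,n}(x,z)=\hat P_{k,n}(x,z)\,\frac{h_{k,n}(z)}{h_{k,n-1}(x)}.
\end{equation}
\end{enumerate}
When these conditions hold, the kernels are given by
\begin{equation}\label{eq:kernel}
Q_{m,n}(y,y')=\det\Bigl\{\bigl(P_j^{m,n}\Lambda_n^{(ij)}\delta_{y'_i}\bigr)(y_j)\Bigr\},\qquad y,y'\in W^N.
\end{equation}
\end{theorem}

In \eqref{eq:kernel} the factors of $P_j^{m,n}$ are applied one at a time, and each of the resulting series converges absolutely. As an illustration, in case B the relation \eqref{eq:local} reads
\[
\frac{q_{k-1,n}(x)\,p_{k-1,n+1}(x)}{p_{k-1,n}(x)\,q_{k-1,n+1}(x+1)}
=\frac{q_{k,n}(x)\,p_{k,n+1}(x+1)}{p_{k,n}(x+1)\,q_{k,n+1}(x+1)}.
\]

The proof gives three complements. First, (iv) implies \eqref{eq:kernel} even if the rule changes from step to step, so that particles move in both directions. Second, on replacing $\delta_{y_i'}$ by the indicator of $[y'_i,\infty)$ we obtain the probability that $Y_k(n)\ge y'_k$ for all $k$. Third, time may run through any interval of $\Z$. Then (iii) and (iv) are still equivalent and imply \eqref{eq:kernel}, while (ii) implies (iii) for the system with its first step, if there is one, deleted. We shall see that in cases B and D the first step really is exceptional, and that the number $3$ in (ii) cannot be lowered.

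The converse is proved for a fixed rule, and for determinants in the sense defined above. We do not classify formulae with a prefactor that is not a product over the coordinates, such as the one for the parallel TASEP in \cite{PP}.

The first part of the next corollary shows that the product form assumed in \cite{JR,BLSZ,IMS} is forced.

\begin{corollary}\label{cor:special}
{\rm (a)} Suppose that the laws of the jump sizes do not depend on the site. Then {\rm (i)} holds if and only if the jumps are geometric with $p_{k,n}=\alpha_k\beta_n$ in cases A and C, and Bernoulli with $p_{k,n}/q_{k,n}=\alpha_k\beta_n$ in cases B and D, for some sequences $\alpha,\beta$.

{\rm (b)} Suppose that $P_{k,n}$ does not depend on $n$. Then {\rm (i)} holds if and only if the jumps are standard, with $q_k(x)=\alpha_k\beta_x$ in cases B and C, and $q_k(x)=\alpha_k\beta_{x-k}$ in cases A and D.
\end{corollary}

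For example, the exclusion processes B and C with a slow bond do not satisfy (i). When all three kinds of dependence are present, there are far more solutions.

\begin{proposition}\label{prop:free}
Let time run through an interval with last element $n_0$. Choose any standard kernels $P_{N,n}$ with $\sup_xp_{N,n}(x)<1$, and any positive functions $h_{2,n_0},\ldots,h_{N,n_0}$ bounded away from zero and infinity. Then these data extend in exactly one way to kernels and functions satisfying {\rm (iv)}.
\end{proposition}

Our last result is an explicit solution. Let $a,b,c,d$ be real sequences indexed by $\Z$, with values in four disjoint compact intervals ordered as in the table below. For a sequence $e$, define rational functions $[e]_l$ of $w$, for $l\in\Z$, by $[e]_0=1$ and $[e]_l=(w-e_l)[e]_{l-1}$. In the column for $p_{k,n}(x)$, the letters $a$ and $c$ stand for $a_k$ and $c_n$, and the letters $b$ and $d$ for the terms shown next to it.

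\begin{center}
\small
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Case} & \textbf{Order} & $p_{k,n}(x)$ & $b,\ d$ & $\varphi_{k,n}(x;w)$\\
\hline\hline
A & $d<b<c<a$ & $\dfrac{(c-b)(a-d)}{(a-b)(c-d)}$ & $b_{x-n+1},\ d_{x-k}$ & $\dfrac{[b]_{x-n}[c]_n}{[d]_{x-k}}$\\ \hline
B & $d<c<b<a$ & $\dfrac{(c-d)(a-b)}{(a-c)(b-d)}$ & $b_{x+1},\ d_{x-k-n+1}$ & $\dfrac{[b]_{x}}{[c]_n[d]_{x-k-n}}$\\ \hline
C & $c<d<b<a$ & $\dfrac{(d-c)(a-b)}{(a-d)(b-c)}$ & $b_{x+1},\ d_{x-k+n}$ & $\dfrac{[b]_{x}[c]_n}{[d]_{x-k+n}}$\\ \hline
D & $d<c<b<a$ & $\dfrac{(b-c)(a-d)}{(a-c)(b-d)}$ & $b_{x+n},\ d_{x-k}$ & $\dfrac{[b]_{x+n}}{[c]_n[d]_{x-k}}$\\ \hline
\end{tabular}
\end{center}
\medskip

We set
\[
\psi_{k,n}(x;w)=\frac{\varphi_{k,n}(x;w)}{[a]_k\,\varphi_{k,n}(x;a_k)}.
\]
Let $\Gamma$ be a positively oriented circle which has the interval containing $b$, and the intervals to its right, in its interior, and the remaining intervals in its exterior.

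\begin{theorem}\label{thm:four}
For standard jumps with these parameters, and for $y,y'\in W^N$,
\[
Q_{m,n}(y,y')=\det\left\{\frac1{2\pi\mathrm i}\oint_\Gamma\frac{\psi_{j,m}(y_j;w)}{\psi_{i,n}(y'_i;w)}\left(\frac1{w-b_{s_i+1}}-\frac1{w-d_{t_i}}\right)dw\right\},
\]
where $s_i$ and $t_i$ are the subscripts of $[b]$ and $[d]$ in $\varphi_{i,n}(y_i';w)$.
\end{theorem}

The systems of \cite{DW} arise when only $a$ varies, and parameters of product form when $a$ and $c$ vary. Site-dependent parameters of the kind studied in \cite{IMS,assiotis} arise when one of $b,d$ is allowed to vary. We are not aware of an earlier formula in which all four sequences vary.

\section{Conjugate kernels and an intertwining}
\label{sec:inter}
In this section we show that (iii) and (iv) are equivalent and imply \eqref{eq:kernel}, and hence (i).

Say that a function $K$ on $\{(x,z):\eps(z-x)\ge0\}$ {\em separates} if $K(x,z)=f(x)g(z)$ for functions $f,g$ without zeros. For $K$ without zeros, it suffices that $K(x,z+\eps)/K(x,z)$ does not depend on $x$, or that $K(x-\eps,z)/K(x,z)$ does not depend on $z$. Geometric kernels and their conjugates separate. Conversely, a stochastic kernel that separates is geometric, with $p(x)=f(x)/f(x+\eps)$.

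\begin{proof}[Proof that {\rm (iii)} and {\rm (iv)} are equivalent]
Fix $k$. For a single step $n$ with standard kernels there are always positive functions $h_n^-,h_n^+$ with
\begin{equation}\label{eq:single}
P_{k-1,n}(x,z)=\hat P_{k,n}(x,z)\,h_n^+(z)/h_n^-(x).
\end{equation}
For geometric jumps this holds because both kernels separate. For Bernoulli jumps each equation links two neighbours in the list $\ldots,h_n^+(x),h_n^-(x),h_n^+(x+\eps),h_n^-(x+\eps),\ldots$, so the equations can be solved recursively. By \eqref{eq:single}, the ratio of the two sides of \eqref{eq:local} is
\[
\frac{h_n^+(x)}{h_{n+1}^-(x)}\cdot\frac{h_{n+1}^-(x+\eps)}{h_n^+(x+\eps)}.
\]
Thus \eqref{eq:local} holds for all $x$ exactly when $h_n^+/h_{n+1}^-$ is constant. If this is so for all $n$, we multiply the pairs $(h_n^-,h_n^+)$ successively by constants to achieve $h_n^+=h_{n+1}^-$, which gives (iv). Conversely, under (iv) we may take $h_n^+=h_{n+1}^-=h_{k,n}$.
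\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Suppose that the kernels $P_{k,n}$ are known and standard, with $\inf_xq_{k,n}(x)>0$. By the first table, the row sums of $\hat P_{k,n}$ are bounded away from zero and infinity. The right-hand side of \eqref{eq:doob} is stochastic if and only if $h_{k,n-1}=\hat P_{k,n}h_{k,n}$. This determines every $h_{k,n}$, and each is bounded away from zero and infinity. The resulting kernel $P_{k-1,n}$ has the support of a Bernoulli kernel in cases B and D, and separates in cases A and C. It is therefore standard, and its diagonal is bounded away from zero. We conclude by downward induction on $k$.
\end{proof}

The next lemma says that $\nabla$ intertwines a standard kernel with its conjugate.

\begin{lemma}\label{lem:conj}
Let $P$ be standard. If $\hat P|\nabla f|$ is finite everywhere, then so is $P|f|$, and $\nabla Pf=\hat P\nabla f$. If $P|f|$ is finite everywhere and $f$ is bounded on $(-\infty,0]$, then so is $Pf$.
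\end{lemma}
\begin{proof}
Writing $f$ as a sum of its increments from $x$, we get
\[
Pf(x)=f(x)+\sum_{z\ge x}P(x,>z)\nabla f(z)-\sum_{z<x}P(x,\le z)\nabla f(z).
\]
For Bernoulli jumps the sums are finite. For geometric jumps one sum vanishes, and the coefficients in the other are $\hat P(x,z)$ times a factor that depends only on $x$. So Fubini's theorem applies and $P|f|(x)<\infty$. Subtracting the identities at $x+1$ and $x$ gives $\nabla Pf=\hat P\nabla f$. The last claim needs an argument only in case C, where the memoryless property gives $|Pf(x)|\le\sup_{z<0}|f(z)|+P|f|(0)$ for $x\le0$.
\end{proof}

We call $\Psi=(\Psi_1,\ldots,\Psi_N)$, with $\Psi_k:\Z\to\mathbf C^N$, a {\em tower} if each $\Psi_k$ is bounded on $(-\infty,0]$ and if $\nabla\Psi_k(x)$ is a scalar multiple of $\Psi_{k-1}(x)$ for all $x$ and all $k\ge2$. We write $\det\Psi(y)$ for the determinant with columns $\Psi_1(y_1),\ldots,\Psi_N(y_N)$. On such determinants the interacting system acts in the same way as independent particles.

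\begin{proposition}\label{prop:step}
Let the kernels of step $n$ be standard, and let $\Psi$ be a tower for which the series $\Phi_k=P_{k,n}\Psi_k$ converge absolutely. In cases A and C, suppose also that $\Phi$ is a tower. Then
\[
Q_{n-1,n}\det\Psi=\det\Phi\qquad\text{on }W^N.
\]
\end{proposition}
\begin{proof}
We drop the index $n$. Let $Y'$ be the configuration obtained in one step from $y\in W^N$.

\smallskip
{\bf CASES B and D.} With $J_k=J_k(y_k)$ we have $Y'_k=\min(J_1,\ldots,J_k)$, and $J_k\le J_j+1$ for $j<k$. Hence either $J_k=Y'_k$ or $J_k-1=Y'_k=Y'_{k-1}$. In both events $\Psi_k(J_k)-\Psi_k(Y'_k)$ is a multiple of $\Psi_{k-1}(Y'_{k-1})$. So $\det\Psi(Y')=\det\Psi(J_1,\ldots,J_N)$. The columns on the right are independent, and we take expectations.

\smallskip
{\bf CASE C.} The variables $Y'_k$ are independent. Let $k\ge2$ and $x=y_{k-1}$. By the memoryless property,
\[
\Phi_k(y_k)-\E\Psi_k(Y'_k)=P_k(y_k,>x)\bigl(\Phi_k(x+1)-\Psi_k(x)\bigr).
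\]
Since $\Phi_k(x)=q_k(x)\Psi_k(x)+p_k(x)\Phi_k(x+1)$, the last bracket equals $\nabla\Phi_k(x)/q_k(x)$. This is a multiple of $\Phi_{k-1}(y_{k-1})$, so the matrix with columns $\E\Psi_k(Y_k')$ has determinant $\det\Phi(y)$.

\smallskip
{\bf CASE A.} Using exterior products, put $G_{N+1}=1$ and
\[
G_k(z)=\Phi_k(\min(y_k,z))\wedge\cdots\wedge\Phi_N(\min(y_N,z)).
\]
The factors of $G_{k+1}(z)$ and $G_{k+1}(z-1)$ can differ only at the indices $l$ with $y_l\ge z$. These form an initial segment of $k+1,\ldots,N$, and at such an index the difference is a multiple of $\Phi_{l-1}(z-1)$. Therefore
\[
\Phi_k(z-1)\wedge G_{k+1}(z)=\Phi_k(z-1)\wedge G_{k+1}(z-1).
\]
Together with $\Phi_k(z)=q_k(z)\Psi_k(z)+p_k(z)\Phi_k(z-1)$, this gives
\[
(\Phi_k\wedge G_{k+1})(z)=q_k(z)\,(\Psi_k\wedge G_{k+1})(z)+p_k(z)\,(\Phi_k\wedge G_{k+1})(z-1).
\]
All these functions are bounded on left half-lines, so iteration yields $\Phi_k\wedge G_{k+1}=P_k(\Psi_k\wedge G_{k+1})$. We evaluate this identity at $\min(y_k,Y'_{k-1})$, with the convention $Y_0'=y_1$, and obtain
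\[
\E\bigl[\Psi_k(Y'_k)\wedge G_{k+1}(Y'_k)\,\big|\,Y'_1,\ldots,Y'_{k-1}\bigr]=G_k(Y'_{k-1}).
\]
Applying this for $k=N,\ldots,1$ shows that $\Psi_1(Y_1')\wedge\cdots\wedge\Psi_N(Y_N')$ has expectation $G_1(y_1)=\Phi_1(y_1)\wedge\cdots\wedge\Phi_N(y_N)$.
\end{proof}

\begin{lemma}\label{lem:initial}
Let $y,y'\in W^N$. Suppose that $g_{ij}$ vanishes on $(y_i',\infty)$ for $j<i$, and on $(-\infty,y_i']$ for $j>i$. Then $\det\{g_{ij}(y_j)\}=\prod_ig_{ii}(y_i)$.
\end{lemma}
\begin{proof}
Suppose that $\prod_jg_{\sigma(j)j}(y_j)\ne0$ for a permutation $\sigma$ other than the identity, and let $j$ be the smallest index that $\sigma$ moves. Then $\sigma(j)>j$, so $y_j\le y'_{\sigma(j)}\le y'_j$. Also $l=\sigma^{-1}(j)>j$, so $y_l>y'_j$. This contradicts $y_l\le y_j$.
\end{proof}

\begin{proof}[Proof that {\rm (iv)} implies \eqref{eq:kernel}]
Call a tower $\Psi$ {\em adapted to time $l$} if $\Psi_1$ is bounded and $\nabla\Psi_k=h_{k,l}\Psi_{k-1}$ for $k\ge2$. For such a tower, \eqref{eq:doob} gives
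\[
\hat P_{k,l}|\nabla\Psi_k|=h_{k,l-1}\,P_{k-1,l}|\Psi_{k-1}|.
\]
By Lemma~\ref{lem:conj} and induction on $k$, each $\Phi_k=P_{k,l}\Psi_k$ converges absolutely and is bounded on $(-\infty,0]$, and
\[
\nabla\Phi_k=\hat P_{k,l}\nabla\Psi_k=h_{k,l-1}\Phi_{k-1}.
\]
So $\Phi$ is a tower adapted to time $l-1$, and Proposition~\ref{prop:step} gives $Q_{l-1,l}\det\Psi=\det\Phi$.

Now let $f_i$ be $\delta_{y_i'}$ or the indicator of $[y_i',\infty)$, and let $\Psi_j$ have $i$th component $\Lambda_n^{(ij)}f_i$. This tower is adapted to time $n$, because $D_{k,n}S_{k,n}$ is the identity. By Lemma~\ref{lem:initial}, $\det\Psi(y)=\prod_if_i(y_i)$ on $W^N$. It remains to apply the previous paragraph for $l=n,n-1,\ldots,m+1$. The argument does not require these steps to use the same rule.
\end{proof}

In cases B and D, Proposition~\ref{prop:step} asks nothing of $\Phi$. Hence \eqref{eq:kernel} remains true for arbitrary Bernoulli parameters in step $m+1$. In view of \eqref{eq:single}, all two-step kernels with Bernoulli jumps are therefore determinantal in these cases. This justifies the comments on sharpness made after Theorem~\ref{thm:main}.

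\section{Determinantal kernels and pairs of particles}
\label{sec:converse}
Since (i) implies (ii), Theorem~\ref{thm:main} will follow once we show that (ii) implies (iii). We first extract from a determinantal kernel an identity for each pair of consecutive particles, and then solve this identity in the four cases.

Fix $2\le k\le N$ and $m<n$. Consider the system of two particles with the given rule, in which the first (the {\em leader}) uses the kernels $P_{k-1,\cdot}$ and the second (the {\em follower}) uses the kernels $P_{k,\cdot}$. Let $Q^*(x,y;u,w)$ be the probability that it goes from $(x,y)$ at time $m$ to $(u,w)$ at time $n$. For $y\le x$ and $w,z\le u$ we set
\begin{align*}
\Delta(x,y;u,w)&=Q^*(x,y;u,w)-P_{k-1}^{m,n}(x,u)P_k^{m,n}(y,w),\\
E(x,y;u,z)&=\sum_{w\le z}\Delta(x,y;u,w).
\end{align*}
The leader moves freely and the follower never ends to its right, so
\begin{equation}\label{eq:diag}
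E(x,y;u,u)=P_{k-1}^{m,n}(x,u)\,P_k^{m,n}(y,>u).
\end{equation}

\begin{proposition}\label{prop:pair}
If $Q_{m,n}$ is determinantal, then there are functions $\mu,\nu$ on $\Z^2$ such that
\begin{equation}\label{eq:factor}
E(x,y;u,z)=\mu(y,u)\,\nu(x,z)\qquad\text{for }y\le x,\ z\le u.
\end{equation}
\end{proposition}
\begin{proof}
Write $P=P_{k-1}^{m,n}$ and $R=P_k^{m,n}$. The restriction of either kernel to a finite interval is triangular with positive diagonal, and hence invertible. All particles move in one direction. So if an interval $V_1$ lies strictly to the right of an interval $V_2$, there is no interaction and
\begin{equation}\label{eq:indep}
Q^*(x,y;u,w)=P(x,u)R(y,w)\qquad\text{for }x,u\in V_1,\ y,w\in V_2.
\end{equation}

Fix $L\ge3$. At both times $m$ and $n$, place the particles $j<k-1$ at $L+1$ and the particles $j>k$ at $-L-1$. Let the particles $k-1$ and $k$ go from $(x,y)$ to $(u,w)$, where all four positions are in $[-L,L]$. The other particles must then stay where they are, and they do not interact with the pair. The corresponding value of $Q_{m,n}$ is therefore a positive constant times $Q^*(x,y;u,w)$.

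In the matrix $\{F_{ij}\}$, the block with $i,j\notin\{k-1,k\}$ does not depend on $x,y,u,w$. We claim that it is invertible (for $N=2$ it is empty). If not, a nontrivial combination of the rows $i\notin\{k-1,k\}$ vanishes outside the columns $k-1$ and $k$, where its entries are functions $f_1(x)$ and $f_2(y)$. Take $V_1=\{L-1,L\}$ and $V_2=\{-L,-L+1\}$, and choose nonzero vectors $\lambda_l$ on $V_l$ with $\sum\lambda_lf_l=0$. Linearity of the determinant in its columns gives $\sum_{x,y}\lambda_1(x)\lambda_2(y)Q^*(x,y;u,w)=0$ for all $u\in V_1$, $w\in V_2$. This contradicts \eqref{eq:indep} and the invertibility of the restrictions of $P$ and $R$.

Taking the Schur complement of this block, and absorbing constants and a sign, we find functions $G_{ij}$ with
\[
Q^*(x,y;u,w)=G_{11}(x,u)G_{22}(y,w)+G_{12}(y,u)G_{21}(x,w)
\]
for $y\le x$ and $w\le u$ in $[-L,L]$. We next identify the first term. Let $V_1,V_2\subset[-L,L]$ be as in \eqref{eq:indep}, each with at least two points. Consider the matrix $M$, with rows $(x,u)\in V_1^2$ and columns $(y,w)\in V_2^2$, whose entries are
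\[
P(x,u)R(y,w)-G_{11}(x,u)G_{22}(y,w)=G_{12}(y,u)G_{21}(x,w).
\]
Suppose that $M\neq0$. By the left-hand side, $M$ has rank at most two. By the right-hand side, it is a Kronecker product, whose rank is the product of the ranks of the restrictions of $G_{12}$ and $G_{21}$. One of these restrictions thus has rank one. It follows that every combination of the columns of $M$, viewed as a matrix in $(x,u)$, has rank at most one. The same holds for combinations of the rows, viewed as matrices in $(y,w)$. But if $R$ and $G_{22}$ are linearly independent on $V_2^2$ then $P$ is a combination of the columns, and otherwise $R$ is a combination of the rows. Both have rank at least two, so in fact $M=0$.

We apply this to $(V_1,V_2)=([-L+2,L],[-L,-L+1])$ and to $([L-1,L],[-L,L-2])$. It follows that $G_{11}=\gamma P$ and $G_{22}=R/\gamma$ on $[-L+2,L-2]^2$, for one constant $\gamma\ne0$. Thus, on every finite interval, $\Delta(x,y;u,w)$ is a function of $(y,u)$ times a function of $(x,w)$.

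To pass to all of $\Z$, form the bipartite graph in which $(y,u)$ is joined to $(x,w)$ when $y\le x$, $w\le u$ and $\Delta(x,y;u,w)\ne0$. Define $\mu(y,u)$ and $\nu_0(x,w)$ to be zero at isolated vertices. In each other component, solve $\Delta=\mu\nu_0$ along a spanning tree. Any further edge closes a finite cycle, so the equation holds there too, by the factorization on a large interval. Where $\Delta=0$, the same factorization shows that one of the two vertices is isolated. Hence $\Delta=\mu\nu_0$ everywhere. Finally, let $\nu(x,z)=\sum_{w\le z}\nu_0(x,w)$ if this series converges. If it diverges, then $\mu(y,u)=0$ for all $y\le x$ and $u\ge z$, and we put $\nu(x,z)=0$.
\end{proof}

We record two consequences of \eqref{eq:diag} and \eqref{eq:factor}, valid for any number of steps. By \eqref{eq:ell}, we have $E(x,x;x,x)>0$ when $\eps=1$, and $E(x,x;x-1,x-1)>0$ when $\eps=-1$. Hence
\begin{equation}\label{eq:nonzero}
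\nu(x,x)\ne0\ \text{ in cases B, C},\qquad\mu(x,x-1)\ne0\ \text{ in cases A, D}.
\end{equation}
Also, if $E(x,x;u,u)>0$ then $\nu(x,u)\ne0$, and so there is a constant $\kappa=\kappa(x,u)$ with
\begin{equation}\label{eq:prop}
E(x,y;u,u-1)=\kappa\,P_k^{m,n}(y,>u)\qquad\text{for all }y\le x.
\end{equation}

The geometric law will come from the following lemma.

\begin{lemma}\label{lem:sep}
Suppose that $K(x,v)L(v,u)=\beta(x,u)\gamma(v)$ for all $x\le v\le u$, and that $K(x,x)$, $L(x,x)$ and $L(x,x+1)$ never vanish. Then $K$ and $L$ separate.
\end{lemma}
\begin{proof}
Taking $x=v=u$ shows that $\gamma$ has no zeros. If $K(x,v)\ne0$ then $\beta(x,v+1)\ne0$, and hence $K(x,v+1)\ne0$. So $K$ has no zeros, and then neither have $\beta$ and $L$. The ratio $L(v,u+1)/L(v,u)$ equals $\beta(x,u+1)/\beta(x,u)$ for every $x\le v$, so it does not depend on $v$. In the same way, $K(x-1,v)/K(x,v)$ does not depend on $v$.
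\end{proof}

We now assume (ii) and prove (iii). We denote the kernels of the leader in the steps $m+1,m+2,m+3$ by $P,P',P''$, and those of the follower by $R,R',R''$. Once the latter are known to be standard, we denote their parameters by $r,r',r''$ and write $\bar r=1-r$. In each case, one step shows that one of $P,R$ is standard, and two steps show that both $P'$ and $R'$ are. As $k$ and $m$ are arbitrary, this covers every step that has a predecessor. The functions $E,\mu,\nu$ always refer to the number of steps under discussion.

\medskip
{\bf CASE A: Pushing before the jump.}
Over one step, \eqref{eq:factor} with $y=u+1$ reads
\begin{equation}\label{eq:A1}
P(x,u)\hat R(u,z)=\mu(u+1,u)\,\nu(x,z),\qquad z\le u<x.
\end{equation}
We have $\hat R(u,u)=R(u+1,u+1)>0$. Suppose that $\hat R(u,u-1)=0$. Then \eqref{eq:nonzero} and \eqref{eq:A1} give $\nu(v+1,u-1)=0$ for all $v\ge u$, and \eqref{eq:A1} in turn gives $\hat R(v,u-1)=0$ for these $v$. Summing over $v$ and using \eqref{eq:tight}, we get $R(u,\le u-1)=0$, contrary to \eqref{eq:ell}. So the mirror image of Lemma~\ref{lem:sep} applies, with $K(x,u)=P(x+1,u)$ and $L=\hat R$. It shows that $P(x,u)>0$ for $u\le x$, and that $\hat R(u,z)=f(u)g(z)$ for $z\le u$. Sum the latter over $u\ge x$, using \eqref{eq:tight} and $R(x,\le x)=1$. We obtain $R(x,\le z)=g(z)/g(x)$ for $z\le x$, so $R$ is geometric.

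Now take two steps. Fix $u<x$, and put $\alpha_v=P(x,v)P'(v,u)$ and $\alpha=\sum_{v=u}^x\alpha_v$. If the leader passes through $v$, then a follower started at $y\in[u,x]$ ends at $u$ with probability $R(\min(y,v),>u-1)\,\bar r'(u)$, and otherwise it ends to the left of $u$. By Lemma~\ref{lem:conj}, the conjugate of $RR'$ is $\hat R\hat R'$. Taking differences in $y$ in \eqref{eq:prop}, we thus find for $u\le y<x$,
\[
\alpha\,\hat R\hat R'(y,u-1)-\hat R(y,u-1)\,\bar r'(u)\sum_{v>y}\alpha_v=\kappa\,\hat R\hat R'(y,u).
\]
The first table shows that $\hat R\hat R'(y,u-1)=\hat R(y,u-1)\bar r'(u)+r'(u)\hat R\hat R'(y,u)$. Therefore
\[
\sum_{v=u}^y\alpha_v=\frac{\kappa-\alpha r'(u)}{\bar r'(u)}\sum_{v=u}^y\frac{\hat R(y,v)}{\hat R(y,u-1)}\,\hat R'(v,u).
\]
Since $\hat R$ separates, we may replace $y$ by $x$ in the ratio under the sum. Taking differences in $y$ once more, we obtain constants $\kappa'(x,u)$ with
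\begin{equation}\label{eq:A2}
P(x,v)P'(v,u)=\kappa'(x,u)\,\hat R(x,v)\hat R'(v,u),\qquad u\le v<x.
\end{equation}
All the kernel entries here are positive. Hence $P'(v,u-1)/P'(v,u)$ does not depend on $v\in[u,x)$. As $x$ is arbitrary, $P'$ is geometric.

When $P$ is geometric too, divide \eqref{eq:A2} at $v=u+1$ by \eqref{eq:A2} at $v=u$, with $x=u+2$. Because $P$ and $\hat R$ separate, we may then replace $x$ by $u+1$. The result is $\rho_{u+1}(P,P')=\rho_{u+1}(\hat R,\hat R')$, which is \eqref{eq:local}.

\medskip
{\bf CASE B: Blocking by the new position.}
Over one step, $E(x,y;u,z)=0$ for $z<u$. From $E(x,x;x+1,x)=0$ and \eqref{eq:nonzero} we get $\mu(x,x+1)=0$. Then \eqref{eq:diag} gives $P(x,x+1)R(x,>x+1)=0$, so $R$ is Bernoulli.

Over two steps, let $u\ge x+2$. By \eqref{eq:diag} we have $E(u,x;u,u)=0$, so $\mu(x,u)=0$ by \eqref{eq:nonzero}. Hence
\[
0=E(x,x;u,x)=P(x,x)P'(x,u)\,R(x,x+1)R'(x,x),
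\]
where the right-hand side accounts for a follower that is blocked in the first step and does not jump in the second. So $P'$ is Bernoulli.

Over three steps, let the leader go from $x$ to $x+1$. The probabilities that it does so by moving in the second or in the third step are
\begin{align*}
\alpha_2&=P(x,x)P'(x,x+1)P''(x+1,x+1),\\
\alpha_3&=P(x,x)P'(x,x)P''(x,x+1).
\end{align*}
Start the follower at $y\le x$, and compare it with the free walk that uses the same variables $J$. The free walk first reaches $x+1$ in the first step with probability $s=R(y,x+1)$, and in the second step with probability $t=R(y,x)r'(x)$. The two walks agree before that step. They end on different sides of $x+\frac12$ exactly when the follower is blocked in that step, and makes no jump from the step of the leader's move onwards. Thus
\[
E(x,y;x+1,x)=\alpha_2\,\bar r'(x)\bar r''(x)\,s+\alpha_3\,\bar r''(x)\,(s+t),
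\]
whereas
\[
RR'R''(y,>x+1)=r'(x+1)\bar r''(x+1)\,s+r''(x+1)\,(s+t).
\]
By \eqref{eq:prop}, the first quantity is $\kappa$ times the second. We have $s=0<t$ for $y=x-1$, and $s>0$ for $y=x$. So we may compare the coefficients of $s$ and of $s+t$, and we find
\[
\frac{\alpha_3}{\alpha_2}=\frac{\bar r'(x)\,r''(x+1)}{r'(x+1)\,\bar r''(x+1)}.
\]
This says that $\rho_x(P',P'')=\rho_x(\hat R',\hat R'')$.

\medskip
{\bf CASE C: Blocking by the old position.}
Over one step, \eqref{eq:factor} with $z=x$ reads
\[
R(y,>x)P(x,u)=\mu(y,u)\,\nu(x,x),\qquad y\le x\le u.
\]
By Lemma~\ref{lem:sep}, $P$ is geometric and $(y,z)\mapsto R(y,>z)$ separates.

Over two steps we may therefore write $R'(w,>z)=f(w)g(z)$ for $w\le z$, and
\[
P(x,v)P'(v,u)=e(x)\,\nabla\sigma(v)\,e'(u),\qquad x\le v\le u,
\]
where $f,g,e,e'$ are positive and $\sigma$ is strictly increasing. Fix $y$, let $J$ have law $R(y,\cdot)$, and define for $x,z\ge y$ the positive quantities
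\begin{align*}
\tau(x)&=\E f(\min(J,x)),\\
H(z)&=RR'(y,>z)=R(y,>z)+g(z)\,\E[f(J);J\le z].
\end{align*}
Let $y\le x\le z\le u$, and let the leader pass through $v$. The probability that the follower ends to the right of $z$ is zero if $v\le z$, and is $g(z)\tau(x)$ if $v>z$. Hence
\[
\frac{E(x,y;u,z)}{e(x)e'(u)}=\bigl(\sigma(u+1)-\sigma(x)\bigr)H(z)-\bigl(\sigma(u+1)-\sigma(z+1)\bigr)g(z)\tau(x).
\]
The right-hand side is an affine function of $\sigma(u+1)$. For $x=z=y$ its slope is $R(y,>y)R'(y,y)>0$. So, after adding a constant to $\sigma$, we may assume by \eqref{eq:factor} that $\mu(y,u)/e'(u)$ is a fixed multiple of $\sigma(u+1)$ for $u\ge y$. By \eqref{eq:factor} again, the constant term then vanishes for every $x$ and $z$:
\[
\frac{\sigma(x)}{\tau(x)}=\frac{\sigma(z+1)g(z)}{H(z)},\qquad y\le x\le z.
\]
Both sides must equal one constant $\lambda$, and $\lambda\ne0$ because $\sigma$ is not constant. Thus $\sigma=\lambda\tau$ on $[y,\infty)$, and $H(z)=g(z)\tau(z+1)$. Since
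\[
\tau(z+1)=\E[f(J);J\le z]+f(z+1)R(y,>z),
\]
we conclude that $f(z+1)g(z)=1$. As $y$ is arbitrary, $R'(w,>z)=f(w)/f(z+1)$ for all $w\le z$, so $R'$ is geometric.

Moreover, $\nabla\sigma(v)=\lambda R(y,>v)\nabla f(v)$ for $v\ge y$, and $\hat R'(v,u)=\nabla f(v)g(u)$ for $v\le u$. When $R$ is geometric too, $R(y,>v)$ is a fixed multiple of $\hat R(y,v)$. Then the ratio of $P(y,v)P'(v,u)$ to $\hat R(y,v)\hat R'(v,u)$ does not depend on $v\in[y,u]$. For $u=y+1$, this says that $\rho_y(P,P')=\rho_y(\hat R,\hat R')$.

\medskip
{\bf CASE D: Pushing after the jump.}
Over one step, $E(x,y;u,z)=0$ for $z<u$. Let $z\le x-2$. From $E(x,x;x-1,z)=0$ and \eqref{eq:nonzero} we get $\nu(x,z)=0$. Then \eqref{eq:diag} gives $P(x,z)R(x,>z)=0$, so $P$ is Bernoulli.

Over two steps, let $z\le x-3$. By \eqref{eq:diag} we have $E(x,z+1;z,z)=0$, so $\nu(x,z)=0$ by \eqref{eq:nonzero}. Hence
\[
0=E(x,x;x-1,z)=P(x,x-1)P'(x-1,x-1)\,R(x,x)\,\hat R'(x-1,z),
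\]
the only contribution coming from a push in the first step. Summing $\hat R'(x-1,z)=0$ over $x\ge z+3$ and using \eqref{eq:tight}, we get $R'(z+2,\le z)=0$. So $R'$ is Bernoulli.

Over three steps, add $l$ to all positions at time $l$. This preserves the recursion and the identities \eqref{eq:diag} and \eqref{eq:factor}. It turns $P,P',P'',R',R''$ into Bernoulli kernels that jump to the right. Under the shifted $R$ the increment is at most $1$, and it equals $1$ with positive probability. These are the only properties of $R$ used in the three-step computation of case B, so \eqref{eq:local} holds for the shifted kernels of the last two steps. The shift commutes with conjugation and exchanges the two paths in the definition of $\rho$. Hence \eqref{eq:local} holds for the original kernels.

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:special}]
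In (a) we have $\hat P_{k,n}=P_{k,n}$. Put $\theta_{k,n}=P_{k,n}(0,\eps)/P_{k,n}(0,0)$, which equals $p_{k,n}$ for geometric jumps and $p_{k,n}/q_{k,n}$ for Bernoulli jumps. Then \eqref{eq:local} says that $\theta_{k,n+1}/\theta_{k,n}$ does not depend on $k$. For (b), note that $\rho_x(K,K)=K(x,x)/K(x+\eps,x+\eps)$. So \eqref{eq:local} says that $q_{k-1}(x)/\hat P_k(x,x)$ does not depend on $x$, and $\hat P_k(x,x)$ is given in the first table.
\end{proof}

\section{Contour integral kernels}
\label{sec:contour}
It remains to prove Theorem~\ref{thm:four}, which we deduce from Proposition~\ref{prop:step}.

Fix $k,n,x$, let $a,b,c,d$ and $p$ be the numbers in the second table, and put $\ell_e=(w-e)/(a-e)$. In cases A, B, C and D respectively,
\[
\ell_b=q\ell_c+p\ell_d,\qquad\ell_c=q\ell_d+p\ell_b,\qquad\ell_d=q\ell_c+p\ell_b,\qquad\ell_c=q\ell_b+p\ell_d.
\]
Indeed, the two sides are affine in $w$, and they agree at $w=a$ and at the zero of the function multiplying $q$. The slope on the left lies strictly between the slopes of the two functions on the right, so $0<p<1$. By compactness, $p$ is bounded away from $1$. The three functions $\ell$ are proportional to the three values of $\psi$ in the following recurrence, which therefore holds:
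\begin{equation}\label{eq:three}
\psi_{k,n-1}(x)=q_{k,n}(x)\psi_{k,n}(x)+p_{k,n}(x)\times
\begin{cases}\psi_{k,n-1}(x+\eps)&\text{in cases A, C},\\ \psi_{k,n}(x+\eps)&\text{in cases B, D}.\end{cases}
\end{equation}
Furthermore, if $s$ and $t$ are the subscripts of $[b]$ and $[d]$ in $\varphi_{k,n}(x;w)$, then
\begin{equation}\label{eq:grad}
\nabla\psi_{k,n}(x)=\frac{b_{s+1}-d_{t+1}}{a_k-b_{s+1}}\cdot\frac{w-a_k}{w-d_{t+1}}\,\psi_{k,n}(x).
\end{equation}
The right-hand side is $\psi_{k-1,n}(x)$ times a factor that does not depend on $w$.

Now fix $n$ and $y'$. For $m\le n$, let the $i$th component of $\Psi_j^m(x)$ be the $(i,j)$ entry in Theorem~\ref{thm:four}, with $x$ in place of $y_j$. By \eqref{eq:grad}, $\nabla\Psi^m_j(x)$ is a scalar multiple of $\Psi^m_{j-1}(x)$. The functions $\Psi_j^m$ also inherit the recurrence \eqref{eq:three}.

Each $\psi$ has degree zero in $w$, so the integrand is $O(w^{-2})$ at infinity. Let $m=n$, so that the factors $[c]$ cancel. If $j\le i$ and $x>y'_i$, then the integrand has no pole inside $\Gamma$. If $x-j<y'_i-i$, then it has no pole outside $\Gamma$. In both situations the entry is zero, while for $j=i$ and $x=y_i'$ it is one. So $\Psi^n$ is a tower, and Lemma~\ref{lem:initial} gives $\det\Psi^n(y)=\mathbf 1(y=y')$ on $W^N$.

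We claim that $\Psi_j^{m-1}=P_{j,m}\Psi^m_j$ for $m\le n$, with absolute convergence. In cases B and D this is \eqref{eq:three}. In case A the integrand has no pole outside $\Gamma$ when $x$ is far to the left. Then $\Psi_j^{m-1}(x)=\Psi_j^m(x)=0$, and the claim follows by iterating \eqref{eq:three}. In case C, for large $z$ the only poles inside $\Gamma$ of the integrand of $\Psi_j^{m-1}(z)$ are terms of the sequence $a$. We shrink $\Gamma$ to a contour close to the interval containing $a$. On this contour, with $b,c,d$ the numbers appearing in $p_{j,m}(z)$,
\[
\left|p_{j,m}(z)\,\frac{\psi_{j,m-1}(z+1;w)}{\psi_{j,m-1}(z;w)}\right|=\frac{d-c}{b-c}\left|\frac{w-b}{w-d}\right|\le\frac{d-c}{b-c},
\]
and the last ratio is bounded away from $1$. So $p_{j,m}(x)\cdots p_{j,m}(z-1)\Psi_j^{m-1}(z)$ decays geometrically as $z\to\infty$. By \eqref{eq:three}, the difference of its values at $z$ and $z+1$ is $P_{j,m}(x,z)\Psi_j^m(z)$, and summing over $z\ge x$ proves the claim.

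By the last part of Lemma~\ref{lem:conj}, every $\Psi^m$ is now a tower. Repeated use of Proposition~\ref{prop:step} gives $Q_{m,n}(y,y')=\det\Psi^m(y)$, which is Theorem~\ref{thm:four}. \qed

\end{document}
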